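\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ctx}{\lesssim^{O}}
\newcommand{\ciu}{\sqsubseteq}
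\newcommand{\cl}{\mathsf{cl}}
\newcommand{\pl}{\mathsf{l}}
\newcommand{\pr}{\mathsf{r}}
\newcommand{\Sc}{\mathsf{S}}
\newcommand{\Kc}{\mathsf{K}}
\newcommand{\Ic}{\mathsf{I}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\xCL}{\mathbf{xCL}^{\oplus}}
\newcommand{\FPC}{\mathbf{FPC}}
\newcommand{\subst}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{Fully Abstract Logical Relations\\ in Higher-Order Abstract GSOS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goncharov, Milius, Tsampas and Urbat associate a step-indexed logical relation to every language specified in higher-order abstract GSOS. They prove it sound for the contextual preorder when the weak operational model is a lax bialgebra, and they leave completeness open. We add a closure step to their construction and obtain a relation that is both sound and complete, without the lax bialgebra hypothesis. The result covers every observation defined by a least fixed point, including may-, must- and probabilistic termination. The closure only involves evaluation contexts, so a generic context lemma follows. We also show that, under standard conditions, the original relation is exactly applicative similarity, and that it is incomplete for a $\lambda$-calculus with recursive types and choice, where ours is complete.
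\end{abstract}

\section{Introduction}

Programs of a higher-order language are compared by running them in contexts. Given a preorder $O$ of observations, such as ``if the first program terminates, then so does the second'', the \emph{contextual preorder} is
\[ t\ctx s \quad\text{iff}\quad \forall C.\; O(C[t],C[s]). \]
Step-indexed logical relations~\cite{AM01} replace the quantifier over all contexts by an induction on computation steps. Such a relation is \emph{adequate} if it is contained in $O$, \emph{sound} if it is contained in $\ctx$, \emph{complete} if it contains $\ctx$, and \emph{fully abstract} if it equals $\ctx$.

Goncharov, Milius, Tsampas and Urbat~\cite{GMTU24} construct a step-indexed logical relation for all languages specified in \emph{higher-order abstract GSOS}~\cite{GMSTU23}. Their main theorem says that the relation is a congruence, and hence sound if adequate, provided that the weak operational model is a \emph{lax bialgebra}. This condition asks that the rules of the language stay valid for multi-step transitions. They pose completeness at the same generality as an open problem.

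Their relation cannot solve this problem as it stands. It is incomplete already for a combinatory logic with binary choice (Example~\ref{ex:incomplete}), and it can be unsound when the lax bialgebra condition fails (Example~\ref{ex:unsound}). We show that one change repairs both defects. At each successor stage, we close the relation under the tests that evaluation contexts can perform. Informally, our main result (Theorem~\ref{thm:full} and its corollaries) is the following.

\smallskip
\noindent\textbf{Generic Full Abstraction Theorem.} For every higher-order GSOS law, if the logical relation closed under tests is adequate for $O$, then it equals $\ctx$. It is adequate whenever $O$ is defined by a least fixed point.
\smallskip

Compared with~\cite{GMTU24}, the condition on weak transitions is dropped, completeness is added, and adequacy is proved once for a class of observations. We work in the same categories, and the congruence theorem of~\cite{GMTU24} is the case of Theorem~\ref{thm:cong} in which the closure is the identity. For may-termination, $\omega$ stages suffice, whatever the branching of the language.

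Two consequences do not mention logical relations. The first is a generic \emph{context lemma}: to compare programs in all contexts, it suffices to compare them in contexts whose hole is in a position that the rules evaluate (Corollary~\ref{cor:ciu}). The second is an \emph{extensionality} principle: programs with contextually related one-step behaviours are contextually related (Corollary~\ref{cor:ext}). Finally, we identify the relation of~\cite{GMTU24} with applicative similarity, and give a necessary and sufficient condition for similarity to be a congruence (Theorem~\ref{thm:sim}).

The theorem has two limits. First, adequacy can fail for observations that are not least fixed points, and then the context lemma can fail too (Example~\ref{ex:buechi}). Second, for languages with binders, the version that uses only evaluation contexts yields the greatest adequate congruence that is closed under substitution. That $\ctx$ has this closure property must be checked for the language at hand. For $\lambda$-calculi it follows from the $\beta$-rule (Section~\ref{sec:fpc}).

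\paragraph{Related work.}
The generic relation of~\cite{GMTU24} has been applied to call-by-push-value~\cite{GTU25}, and the framework has been extended to state~\cite{GMSTU25}. Urbat et al.~\cite{UTGMS23} prove congruence of applicative similarity by an abstract form of Howe's method~\cite{Howe96}, and Urbat~\cite{Urbat25} extends this to big-step rules and behavioural metrics. These are soundness and congruence results. We know of no generic completeness theorem in this line of work.

Both closures that we use are known for individual languages. Biorthogonality goes back to Pitts and Stark~\cite{PS98}. Its combination with step-indexing is explained by Pitts~\cite{Pitts10}, and is used with transfinite indices by Birkedal, Bizjak and Schwinghammer~\cite{BBS13}. Closing on the right under the ciu preorder of Mason and Talcott~\cite{MT91} is the route to completeness taken by Ahmed~\cite{Ahmed06} and by Dreyer, Ahmed and Birkedal~\cite{DAB11}. Our completeness argument follows the pattern of these papers. What is new is that congruence of the closed relation can be derived from an arbitrary higher-order GSOS law. To express which arguments are evaluated, we use signature bifunctors, which were introduced into the framework by Goncharov, Partow and Tsampas~\cite{GPT25} in order to derive big-step semantics.

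Johann, Simpson and Voigtl\"ander~\cite{JSV10} give a complete logical relation for a fixed calculus that is parametric in its algebraic effects. Context lemmas in the style of Milner~\cite{Milner77} have been proved for several syntactic classes of languages~\cite{JM96,FM03,SS10}. Those classes are defined differently from ours, and we do not claim to subsume them.

\section{Preliminaries}

\subsection{Category Theory}

We make the same assumptions on the base category as~\cite{GMTU24}.

\begin{assumptions}
The category $\C$ is complete and well-powered and has finite coproducts. Monomorphisms are stable under finite coproducts, and strong epimorphisms are stable under pullbacks.
\end{assumptions}

\paragraph{Relations.}
Every morphism of $\C$ has an \emph{image}, given by its (strong epi, mono)-factorization. A \emph{relation} on $X$ is a subobject $\langle\pl_R,\pr_R\rangle\colon R\rightarrowtail X\times X$. The relations on $X$ form a complete lattice with top element $\top$. The \emph{composite} $R\cdot S$ (first $R$, then $S$) is the image of the outer projections of the pullback $R\mathbin{;}S$ of $\pr_R$ and $\pl_S$. Composition is monotone and associative, and the diagonal $\Delta$ is its unit. We write $\circ$ for composition of morphisms. Preimages of relations satisfy
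\begin{equation}\label{eq:preimage}
(f\times g)^*S\cdot(g\times h)^*S'\le (f\times h)^*(S\cdot S').
\end{equation}
The pair $(f,g)$ \emph{maps $R$ into $S$} if $R\le(f\times g)^*S$. We say that $f$ maps $R$ into $S$ if $(f,f)$ does. Such $f$ are the morphisms of the category $\Rel(\C)$, whose finite products and coproducts are formed as in $\C$.

A \emph{preorder on an object} $X$ is a family of preorders $\preceq$ on the hom-sets $\C(Z,X)$ that is preserved by precomposition. A relation $R$ on $X$ is \emph{up-closed} if $\langle f,g'\rangle$ factors through $R$ whenever $\langle f,g\rangle$ does and $g\preceq g'$.

\paragraph{Liftings.}
For a covariant functor $F$ of one or two arguments, the \emph{canonical lifting} $\ol F R$ is the image of $\langle F\pl_R,F\pr_R\rangle$. If $(f,g)$ maps $R$ into $S$, then $(Ff,Fg)$ maps $\ol FR$ into $\ol FS$.

A \emph{relation lifting} of $B\colon\C^\op\times\C\to\C$ is a functor $\ol B\colon\Rel(\C)^\op\times\Rel(\C)\to\Rel(\C)$ lying over $B$. In particular, $\ol B(R,S)$ is antitone in $R$ and monotone in $S$. Every $B$ has a \emph{canonical lifting}~\cite[\S4.3]{GMTU24}. For relations $R$ on $X$ and $S$ on $Y$, let $G^B_{R,S}$ be the universal object with morphisms $u_\pl,u_\pr$ to $B(X,Y)$ and $v$ to $B(R,S)$ such that
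\begin{equation}\label{eq:canonical}
B(i_R,\id)\circ u_i=B(\id,i_S)\circ v\qquad(i\in\{\pl,\pr\}).
\end{equation}
Then $\ol B(R,S)$ is the image of $\langle u_\pl,u_\pr\rangle$.

\paragraph{Algebras.}
A \emph{congruence} on a $\Sigma$-algebra $(X,a)$ is a relation $R$ such that $a$ maps $\ol\Sigma R$ into $R$. Equivalently, $R$ carries an algebra structure for which both projections are homomorphisms. Congruences need not be transitive. They are closed under meets, and on an initial algebra they are reflexive. We write $\Sigma^\star$ for the free monad and $\hat a\colon\Sigma^\star X\to X$ for the evaluation of terms.

\subsection{Higher-Order Abstract GSOS}

Fix a syntax functor $\Sigma=V+\Sigma'$ that has free algebras and preserves strong epimorphisms, and a behaviour bifunctor $B\colon\C^\op\times\C\to\C$. Here $V$ is the object of variables. A \emph{higher-order GSOS law}~\cite{GMSTU23} is a family
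\[ \varrho_{X,Y}\colon\Sigma(X\times B(X,Y))\to B(X,\Sigma^\star(X+Y)) \]
that is dinatural in $X\in V/\C$ and natural in $Y\in\C$. Every $\Sigma$-algebra is an object of $V/\C$, and every congruence is \emph{pointed}, that is, it relates each variable to itself. For an algebra $(X,a)$ and a coalgebra $c\colon X\to B(X,X)$, put
\[ g_c=B(\id,\hat a\circ\Sigma^\star\nabla)\circ\varrho_{X,X}\circ\Sigma\langle\id,c\rangle, \]
where $\nabla$ is the codiagonal. Then $(X,a,c)$ is a \emph{bialgebra} if $g_c=c\circ a$. Given a preorder on $B(X,X)$, it is a \emph{lax bialgebra} if $g_c\preceq c\circ a$. The initial algebra $(\Lambda,\iota)$ carries a unique bialgebra structure $\gamma$, the \emph{operational model}. For a preorder $O\rightarrowtail\Lambda\times\Lambda$, the \emph{contextual preorder} $\ctx$ is the greatest adequate congruence on $\Lambda$, if there is one. For finitary many-sorted signatures this agrees with the definition by contexts~\cite[\S4.2]{GMTU24}.

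Given a lifting $\ol B$ and coalgebras $c,\wt c$ on $X$, put
\begin{equation}\label{eq:Phi}
\Phi(R,S)=(c\times\wt c)^*\,\ol B(R,S).
\end{equation}
The relation of~\cite{GMTU24} is defined by $\square^0R=R$ and $\square^{\alpha+1}R=\square^\alpha R\wedge\Phi(\square^\alpha R,\square^\alpha R)$, with meets at limit ordinals. Its eventual value is written $\square^\nu R$.

\begin{theorem}[{\cite[\S4.4]{GMTU24}}]\label{thm:old}
Suppose that all $\ol B(R,S)$ are up-closed and that $\varrho$ lifts to relations. Let $(X,a,c)$ be a bialgebra and $(X,a,\wt c)$ a lax bialgebra. If $R$ is a congruence, then so is every $\square^\alpha R$.
\end{theorem}

The choice $\wt c=c$ is always allowed, but $\square^\nu\top$ then counts reduction steps. To abstract from steps, one takes for $\wt c$ a weak transition system, and this is where laxness becomes a restriction.

\section{Combinatory Logic}\label{sec:cl}

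We first present the construction for a language without variables.

\subsection{The Language \texorpdfstring{$\xCL$}{xCL with Choice}}

The language $\xCL$ adds binary choice to the extended combinatory logic of~\cite{GMSTU23}:
\[ t,s::=\Sc\mid\Sc'(t)\mid\Sc''(t,s)\mid\Kc\mid\Kc'(t)\mid\Ic\mid t\,s\mid t\oplus s. \]
Terms of the first six forms are \emph{values}. A value $v$ answers an input $e$ with a term $v_e$:
\[ \Sc_e=\Sc'(e),\quad \Sc'(t)_e=\Sc''(t,e),\quad \Sc''(t,s)_e=(t\,e)(s\,e),\quad \Kc_e=\Kc'(e),\quad \Kc'(t)_e=t,\quad \Ic_e=e. \]
The reductions are $v\,e\to v_e$, $\;t\oplus s\to t$, $\;t\oplus s\to s$, and $t\,e\to t'e$ if $t\to t'$. The term $\Omega=\Sc''(\Ic,\Ic)\,\Sc''(\Ic,\Ic)$ diverges. We also consider the extension by an operation $\now$, with $\now(t)\to\Ic$ if $t$ is a value and $\now(t)\to\Omega$ if $t$ reduces.

These rules form a higher-order GSOS law over $B(X,Y)=\Pow(Y+Y^X)$ on $\Set$. As in~\cite{GMTU24}, we let $\ol B(R,S)$ relate $N$ to $N'$ if each element of $N$ is matched by one of $N'$. Elements of $Y$ match if they are $S$-related, and functions match if they send $R$-related inputs to $S$-related outputs. This lifting is up-closed for inclusion.

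\subsection{Logical Relations for \texorpdfstring{$\xCL$}{xCL with Choice}}

Write $t{\Downarrow}$ if $t$ may reduce to a value, and let $O(t,s)$ mean that $t{\Downarrow}$ implies $s{\Downarrow}$. Let $O^n(t,s)$ mean that $s{\Downarrow}$ whenever $t$ may reach a value in fewer than $n$ steps. For $c=\wt c=\gamma$, the relation $\Phi(R,S)$ consists of the pairs $(t,s)$ such that
\begin{itemize}
\item if $t\to t'$, then $s\to s'$ for some $s'$ with $S(t',s')$;
\item if $t$ is a value, then so is $s$, and $R(e,e')$ implies $S(t_e,s_{e'})$.
\end{itemize}
\emph{Evaluation contexts} are given by $E::=[\cdot]\mid E\,e$, with the further clause $\now(E)$ in the extended language. For relations $Q$ and $W$, call $(E,E')$ a \emph{$Q$-test for $W$} if $W(t,s)$ implies $Q(E[t],E'[s])$. Let $\cl_Q(W)$ consist of the pairs $(t,s)$ with $Q(E[t],E'[s])$ for all $Q$-tests $(E,E')$ for $W$.

\begin{definition}\label{def:concrete}
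Put $\LL^0=\top$, $\;\LL^{n+1}=\LL^n\cap\cl_{O^{n+1}}\big(\LL^n\cap\Phi(\LL^n,\LL^n)\big)$, and $\LL^\omega=\bigcap_n\LL^n$.
\end{definition}

The definition uses no weak transitions. The closure alone is responsible for ignoring those reduction steps that the language cannot detect.

\begin{theorem}\label{thm:concrete}
In $\xCL$, with or without $\now$, the following are equivalent: \textup{(a)}~$\LL^\omega(t,s)$; \textup{(b)}~$t\ctx s$; \textup{(c)}~$E[t]{\Downarrow}$ implies $E[s]{\Downarrow}$ for every evaluation context $E$.
\end{theorem}

We derive this from the general theory in Example~\ref{ex:instance}. For comparison, let $\square^\nu\top$ be formed with the weak model $\wt\gamma$, in which $s$ may take any number of reduction steps before matching $t$.

\begin{example}\label{ex:incomplete}
Without $\now$, the relation $\square^\nu\top$ is sound by Theorem~\ref{thm:old}, but it is not complete. We use the standard example from nondeterministic $\lambda$-calculi, cf.~\cite{Lassen98}. Let $p=\Kc$, $q=\Kc'(\Ic)$, and
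\[ t=\Kc'(p\oplus q),\qquad s=\Kc'(p)\oplus\Kc'(q). \]
Both terms may terminate. For $n\ge1$, each of $t\,e_1\cdots e_n$ and $s\,e_1\cdots e_n$ may terminate iff $p\,e_2\cdots e_n$ or $q\,e_2\cdots e_n$ may. So $t\ctx s$ by Theorem~\ref{thm:concrete}. If $\square^\nu\top$ related $t$ to $s$, it would relate $p\oplus q$ to $p$ or to $q$. This contradicts soundness, since $(p\oplus q)\,\Omega\,\Ic$ and $(p\oplus q)\,\Ic\,\Omega$ may terminate, while $p\,\Omega\,\Ic$ and $q\,\Ic\,\Omega$ diverge.
\end{example}

\begin{example}\label{ex:unsound}
With $\now$, the relation $\square^\nu\top$ is not sound; a similar example appears in~\cite{UTGMS23}. It relates $\Ic$ to $\Ic\,\Ic$, but $\now(\Ic)$ terminates and $\now(\Ic\,\Ic)$ does not. These two terms are contextually equivalent in the language without $\now$. So a fully abstract relation has to take account of the operations of the language, and not only of the transitions of the terms it compares.
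\end{example}

\section{Complete Logical Relations, Abstractly}

\subsection{Active and Passive Arguments}

The rules for $t\,e$ inspect the behaviour of $t$, but not that of $e$. We call $t$ an \emph{active} argument and $e$ a \emph{passive} one. In languages with binders, part of the behaviour of a term is its action on substitutions, and the rules use this part for all arguments. We therefore allow a \emph{static} part of the behaviour, which is visible in passive arguments too.

\begin{definition}[Separation]
A \emph{separation} of $\varrho$ consists of:
\begin{enumerate}
\item a functor $\Theta\colon\C\times\C\to\C$ that preserves strong epimorphisms, with $\Sigma X=\Theta(X,X)$;
\item a bifunctor $A\colon\C^\op\times\C\to\C$, a natural transformation $\pi\colon B\to A$, and a higher-order GSOS law $\lambda$ of $\Sigma$ over $A$ with $\pi\circ\varrho=\lambda\circ\Sigma(\id\times\pi)$;
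\item a family
\[ \sigma_{X,Y}\colon\Theta\big(X\times B(X,Y),\,X\times A(X,Y)\big)\to B(X,\Sigma^\star(X+Y)), \]
dinatural in $X\in V/\C$ and natural in $Y$, with $\varrho=\sigma\circ\Theta(\id,\id\times\pi)$.
\end{enumerate}
\end{definition}

The first argument of $\Theta$ collects the active positions, and $A$ is the static behaviour. Without binders one takes $A=1$. Every law has the \emph{trivial separation} $\Theta(X,Y)=\Sigma X$, $A=1$, $\sigma=\varrho$, in which all positions are active. A separation is thus not a restriction on the law. It records information that reduces the number of tests.

\begin{assumptions}\label{asm}
We fix a law $\varrho$, a separation, relation liftings $\ol A$ and $\ol B$, and preorders on the objects $B(X,Y)$, such that:
\begin{enumerate}
\item every $\ol B(R,S)$ is up-closed;
\item $\sigma$ and $\lambda$ \emph{lift}: for every pointed relation $R$ and every relation $S$,
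\begin{align*}
\sigma&\text{ maps }\ol\Theta\big(R\times\ol B(R,S),\,R\times\ol A(R,S)\big)\text{ into }\ol B\big(R,\ol{\Sigma^\star}(R+S)\big),\\
\lambda&\text{ maps }\ol\Sigma\big(R\times\ol A(R,S)\big)\text{ into }\ol A\big(R,\ol{\Sigma^\star}(R+S)\big);
\end{align*}
\item $\ol A$ is \emph{composable}: $\ol A(R,S)\cdot\ol A(\Delta,S')\le\ol A(R,S\cdot S')$ for all $R,S,S'$.
\end{enumerate}
\end{assumptions}

For the trivial separation these are the assumptions of Theorem~\ref{thm:old}. They can be met for every law.

\begin{lemma}\label{lem:canonical}
If $\ol A$ and $\ol B$ are canonical and $\preceq$ is equality, then \textup{(1)} and \textup{(2)} hold. If $A=1$, then \textup{(3)} holds.
\end{lemma}

For the trivial separation, part (2) is due to Urbat et al.~\cite{UTGMS23}. The general case is proved in the appendix.

\subsection{Constructing Logical Relations with Closures}

Let $(X,a,c)$ be a bialgebra, and let $(X,a,\wt c)$ be a lax bialgebra with $\pi\circ\wt c=\pi\circ c$. The choice $\wt c=c$ is always available, and it suffices for our main results. We admit other choices so as to include Theorem~\ref{thm:old}. Besides $\Phi$ from~\eqref{eq:Phi}, we use two further operations on relations over $X$:
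\begin{align*}
\Psi(R,S)&=\big((\pi\circ c)\times(\pi\circ c)\big)^*\,\ol A(R,S),\\
[R,S]&=\text{the image of }\langle a\circ\Theta(\pl_R,\pl_S),\,a\circ\Theta(\pr_R,\pr_S)\rangle.
\end{align*}
So $[R,S]$ relates two applications of the same operation if their active arguments are $R$-related and their passive arguments are $S$-related. It is monotone in both variables, and $R$ is a congruence iff $[R,R]\le R$.

\begin{construction}\label{con}
A monotone map $J$ on the relations over $X$ is \emph{compatible} if
\[ [JW,R]\le J[W,R]\qquad\text{for all $W$ and $R$}. \]
Given an ordinal-indexed family $(J_\alpha)$ of compatible maps and a relation $\LL^0$, put
\[ \LL^{\alpha+1}=\LL^\alpha\wedge\Psi(\LL^\alpha,\LL^\alpha)\wedge J_\alpha\big(\LL^\alpha\wedge\Phi(\LL^\alpha,\LL^\alpha)\big), \]
and take meets at limit ordinals. The chain decreases in a small lattice, so it is eventually constant. We write $\LL$ for its eventual value.
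\end{construction}

The next lemma refines the successor step of the proof in~\cite{GMTU24}. The point is that passive arguments need not have related behaviours.

\begin{lemma}\label{lem:step}
Let $R$ be a congruence, $W=R\wedge\Phi(R,R)$ and $U=R\wedge\Psi(R,R)$. Then
\[ [W,U]\le W\qquad\text{and}\qquad[U,U]\le U. \]
In particular, $U$ and $W\wedge U$ are congruences.
\end{lemma}

\begin{proof}
Both $[W,U]$ and $[U,U]$ are below $[R,R]\le R$. Since $R$ is an algebra whose projections are homomorphisms, $\hat a\circ\Sigma^\star\nabla$ maps $\ol{\Sigma^\star}(R+R)$ into $R$. As $\sigma$ lifts, the morphism
\[ k=B(\id,\hat a\circ\Sigma^\star\nabla)\circ\sigma_{X,X} \]
therefore maps $\ol\Theta(R\times\ol B(R,R),R\times\ol A(R,R))$ into $\ol B(R,R)$.

By definition, the pair $(\langle\id,c\rangle,\langle\id,\wt c\rangle)$ maps $W$ into $R\times\ol B(R,R)$, and $\langle\id,\pi\circ c\rangle$ maps $U$ into $R\times\ol A(R,R)$. For $d\in\{c,\wt c\}$ we have $\pi\circ d=\pi\circ c$, and hence
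\[ k\circ\Theta(\langle\id,d\rangle,\langle\id,\pi\circ c\rangle)=g_d. \]
It follows that $(g_c,g_{\wt c})$ maps $\ol\Theta(W,U)$ into $\ol B(R,R)$. Now $g_c=c\circ a$ and $g_{\wt c}\preceq\wt c\circ a$. By up-closure, $(c\circ a,\wt c\circ a)$ also maps $\ol\Theta(W,U)$ into $\ol B(R,R)$. This says that $[W,U]\le\Phi(R,R)$.

By naturality of $\pi$, the triple $(X,a,\pi\circ c)$ is a bialgebra for $\lambda$. Apply the same argument to the trivial separation of $\lambda$, with $\pi\circ c$ as both coalgebras. Up-closure is then not needed, and we get $[U,U]\le\Psi(R,R)$.
\end{proof}

\begin{theorem}[Congruence]\label{thm:cong}
If $\LL^0$ is a congruence, then so is every $\LL^\alpha$.
\end{theorem}

\begin{proof}
We use transfinite induction. At limits, meets of congruences are congruences. For the successor step, take $W$ and $U$ as in Lemma~\ref{lem:step} for $R=\LL^\alpha$, so that $\LL^{\alpha+1}=U\wedge J_\alpha W$. Then $[\LL^{\alpha+1},\LL^{\alpha+1}]\le[U,U]\le U$, and
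\[ [\LL^{\alpha+1},\LL^{\alpha+1}]\le[J_\alpha W,U]\le J_\alpha[W,U]\le J_\alpha W. \qedhere \]
\end{proof}

For the trivial separation and $J_\alpha=\id$, this is Theorem~\ref{thm:old}.

\subsection{Full Abstraction}

From now on $(X,a,c)=(\Lambda,\iota,\gamma)$, $\wt c=\wt\gamma$ and $\LL^0=\top$. Every $\LL^\alpha$ is then a congruence, and hence reflexive. We fix a preorder $O$ on $\Lambda$.

\begin{definition}
A relation $P$ on $\Lambda$ is \emph{substitutive} if $P\le\Psi(\Delta,P)$. It is a \emph{use relation} if it is reflexive, adequate and substitutive, and $[P,\Delta]\le P$. The greatest use relation, if it exists, is the \emph{ciu preorder} $\ciu$.
\end{definition}

For $A=1$ every relation is substitutive. For the trivial separation, $\ciu$ is $\ctx$ by definition. In general, a use relation need only be preserved by operations in their active arguments. The following facts are proved in the appendix.

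\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item $[R\cdot R',S\cdot S']\le[R,S]\cdot[R',S']$ and $\Psi(R,S)\cdot\Psi(\Delta,S')\le\Psi(R,S\cdot S')$.
\item If $\ciu$ exists, then it is a preorder.
\item The relation $\ciu$ exists if directed joins of subobjects in $\C$ are colimits and $\Theta(-,\Lambda)$ preserves directed colimits.
\end{enumerate}
\end{lemma}

The conditions in (3) follow, for the trivial separation, from those under which~\cite[\S4.2]{GMTU24} obtains the existence of $\ctx$. \emph{For the rest of this subsection we assume that $\ciu$ exists.}

\begin{definition}
A \emph{test closure} is a family $(J_\alpha)$ of compatible maps such that
\[ W\le J_\alpha W\qquad\text{and}\qquad J_\alpha W\cdot{\ciu}\le J_\alpha W\qquad\text{for all $\alpha$ and $W$}. \]
A \emph{step-indexing} of $O$ is a family $(O^\alpha)$ of relations with $O^0=\top$, with meets at limit ordinals, and with
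\[ \Phi(\Delta,O^\alpha)\le O^{\alpha+1},\qquad O^\alpha\cdot O\le O^\alpha,\qquad O^\kappa=O\ \text{ for some $\kappa$}. \]
We call $O$ \emph{inductive} if it has a step-indexing. A test closure \emph{respects} $(O^\alpha)$ if $J_\alpha O^{\alpha+1}\le O^{\alpha+1}$ for all $\alpha$.
\end{definition}

\begin{example}\label{ex:saturation}
The \emph{saturation} $J_\alpha W=W\cdot{\ciu}$ is a test closure. Indeed, $\ciu$ is a preorder, and Lemma~\ref{lem:basic}(1) gives
\[ [W\cdot{\ciu},R]=[W\cdot{\ciu},R\cdot\Delta]\le[W,R]\cdot[{\ciu},\Delta]\le[W,R]\cdot{\ciu}. \]
It respects every step-indexing, because ${\ciu}\le O$. A test closure whose definition does not refer to $\ciu$ is given in Proposition~\ref{prop:biorth}.
\end{example}

\begin{theorem}[Full Abstraction]\label{thm:full}
Let $\LL$ be constructed from a test closure.
\begin{enumerate}
\item $\LL$ is a substitutive congruence, and ${\ciu}\le\LL$.
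\item If $\LL$ is adequate, then $\LL={\ciu}$, and this is the greatest adequate substitutive congruence. Hence $\LL={\ctx}$ if $\ctx$ exists and is substitutive, which is automatic for $A=1$.
\item If the test closure respects a step-indexing $(O^\alpha)$, then $\LL$ is adequate. If moreover $\ctx$ exists and is substitutive, then $\LL^\kappa={\ctx}$ for every $\kappa$ with $O^\kappa=O$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $W^\alpha=\LL^\alpha\wedge\Phi(\LL^\alpha,\LL^\alpha)$.

(1) By Theorem~\ref{thm:cong}, $\LL$ is a congruence. For large $\alpha$ we have $\LL=\LL^\alpha=\LL^{\alpha+1}$, so $\LL\le\Psi(\LL,\LL)\le\Psi(\Delta,\LL)$ by reflexivity. We next prove by induction that
\begin{equation}\label{eq:absorb}
\LL^\alpha\cdot{\ciu}\le\LL^\alpha.
\end{equation}
This is clear at $0$ and at limits. At a successor, we check it for each of the three relations whose meet is $\LL^{\alpha+1}$. For $\LL^\alpha$ it is the induction hypothesis, and for $J_\alpha W^\alpha$ it is an axiom of test closures. For the remaining one, substitutivity of $\ciu$ and Lemma~\ref{lem:basic}(1) give
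\[ \Psi(\LL^\alpha,\LL^\alpha)\cdot{\ciu}\le\Psi(\LL^\alpha,\LL^\alpha)\cdot\Psi(\Delta,{\ciu})\le\Psi(\LL^\alpha,\LL^\alpha\cdot{\ciu})\le\Psi(\LL^\alpha,\LL^\alpha). \]
This proves~\eqref{eq:absorb}. Hence ${\ciu}=\Delta\cdot{\ciu}\le\LL\cdot{\ciu}\le\LL$.

(2) An adequate substitutive congruence $R$ is reflexive, so $[R,\Delta]\le[R,R]\le R$. It is thus a use relation, and $R\le{\ciu}\le\LL$. By (1) and adequacy, $\LL$ is itself such an $R$. The claims follow.

(3) We show $\LL^\alpha\le O^\alpha$ by induction. Only the successor step needs an argument. Since $\LL^\alpha$ is reflexive,
\[ W^\alpha\le\Phi(\LL^\alpha,\LL^\alpha)\le\Phi(\Delta,O^\alpha)\le O^{\alpha+1}, \]
and so $\LL^{\alpha+1}\le J_\alpha W^\alpha\le J_\alpha O^{\alpha+1}\le O^{\alpha+1}$. If $O^\kappa=O$, then $\LL^\kappa$ is an adequate congruence, and $\LL\le\LL^\kappa$ is adequate too. Under the further hypothesis, $\LL^\kappa\le{\ctx}=\LL\le\LL^\kappa$.
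\end{proof}

Applying the theorem to the saturation gives the following.

\begin{corollary}[Context Lemma]\label{cor:ciu}
If $O$ is inductive, then $\ciu$ is a congruence. For $A=1$, the contextual preorder exists and equals $\ciu$.
\end{corollary}

The next consequence has content even when all positions are active.

\begin{corollary}[Extensionality]\label{cor:ext}
Let $\wt\gamma=\gamma$, let $O$ be inductive, and let $\ol B$ be composable. Then $\Phi(\Delta,{\ciu})\wedge\Psi(\Delta,{\ciu})\le{\ciu}$.
\end{corollary}

\begin{proof}
Call the left-hand side $P$, and construct $\LL={\ciu}$ from the saturation. We show $P\le\LL^\alpha$ by induction; again only successors matter. By Lemma~\ref{lem:step}, both $\Phi(\LL^\alpha,\LL^\alpha)$ and $\Psi(\LL^\alpha,\LL^\alpha)$ contain a congruence, so they are reflexive. By~\eqref{eq:preimage}, composability and~\eqref{eq:absorb},
\[ P\le\Phi(\LL^\alpha,\LL^\alpha)\cdot\Phi(\Delta,{\ciu})\le\Phi(\LL^\alpha,\LL^\alpha\cdot{\ciu})\le\Phi(\LL^\alpha,\LL^\alpha). \]
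In the same way $P\le\Psi(\LL^\alpha,\LL^\alpha)$. As $P\le\LL^\alpha$ and $W^\alpha\le J_\alpha W^\alpha$, we get $P\le\LL^{\alpha+1}$.
\end{proof}

For instance, take any law of a finitary signature over $Y+Y^X$, and observe termination. Then two values are contextually related as soon as their outputs on each common input are.

\subsection{Observations and Tests}

We now provide step-indexings, and a test closure that depends only on the step-indexing and the evaluation contexts.

\begin{definition}
An \emph{object of truth values} is an object $T$ with a relation $\le_T$ such that every $\C(Z,T)$ is a complete lattice in the induced order, and precomposition preserves joins. A \emph{modality} is a morphism $\theta\colon B(\Lambda,T)\to T$ such that $f\le g\colon Z\to T$ implies $\theta\circ B(\id,f)\le\theta\circ B(\id,g)$. Define $h^\alpha\colon\Lambda\to T$ by
\[ h^0=\bot,\qquad h^{\alpha+1}=\theta\circ B(\id,h^\alpha)\circ\gamma, \]
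with joins at limits. This chain reaches a least fixed point $h=h^\kappa$. We call $O=(h\times h)^*(\le_T)$ a \emph{least fixed point observation}.
\end{definition}

\begin{example}
For $B=\Pow(Y+Y^X)$ and $T=\{0,1\}$, let $\theta(N)=1$ iff $N$ contains $1$ or a function. This gives may-termination, with $\kappa=\omega$. Letting $\theta(N)=1$ iff $N\neq\emptyset$ and $0\notin N$ gives must-termination. For $B=\mathcal D(Y+Y^X)$, with $\mathcal D$ the distribution functor, take $T=[0,1]$ and let $\theta$ be the expected value, counting functions as $1$. This gives the probability of termination, again with $\kappa=\omega$. In a typed language, one observes only ground types by taking $T$ to be a singleton at all other types.
\end{example}

\begin{proposition}\label{prop:lfp}
Let $\ol B$ be canonical and $\wt\gamma=\gamma$. Every least fixed point observation $O$ is a preorder, and $O^\alpha=(h^\alpha\times h)^*(\le_T)$ is a step-indexing of it.
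\end{proposition}

\begin{proof}
A pair $\langle x,y\rangle\colon Z\to\Lambda\times\Lambda$ factors through $O^\alpha$ iff $h^\alpha\circ x\le h\circ y$. From this we read off that $O=O^\kappa$ is a preorder and that $O^\alpha\cdot O\le O^\alpha$. The conditions at $0$ and at limits hold because precomposition preserves joins.

Let $\pl,\pr$ be the projections of $O^\alpha$. By~\eqref{eq:canonical}, $\ol B(\Delta,O^\alpha)$ is the image of $\langle B(\id,\pl),B(\id,\pr)\rangle$. Since $h^\alpha\circ\pl\le h\circ\pr$, the pair $(\theta\circ B(\id,h^\alpha),\,\theta\circ B(\id,h))$ maps this image into $\le_T$. Precomposing with $\gamma$ shows that $(h^{\alpha+1},h)$ maps $\Phi(\Delta,O^\alpha)$ into $\le_T$.
\end{proof}

Now let $\C=\Set^{\mathbb D}$ for a small category $\mathbb D$, whose objects we regard as sorts. Call $\Theta$ \emph{sortwise polynomial} if, naturally in $X$ and $Y$,
\[ \Theta(X,Y)(d)=\coprod_{\mathsf f\in F_d}\ \prod_{i=1}^{n_{\mathsf f}}X(d_{\mathsf f,i})\times\prod_{j\in I_{\mathsf f}}Y(e_{\mathsf f,j}), \]
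where each $n_{\mathsf f}$ is finite and each $I_{\mathsf f}$ is a set. This includes many-sorted signatures and binding signatures. A \emph{frame} is a map $\mathsf f(t_1,\dots,[\cdot],\dots,t_n;\vec p\,)$ between sorts of $\Lambda$, with the hole in an active position. An \emph{evaluation context} is a finite composite of frames.

Let $Q$ and $W$ be relations on $\Lambda$. A \emph{$Q$-test for $W$} at sort $d$ is a pair of evaluation contexts $E,E'\colon\Lambda(d)\to\Lambda(e)$ that maps $W(d)$ into $Q(e)$. Let $W^Q(d)$ consist of the pairs $(t,s)$ with $Q(E[t],E'[s])$ for all such tests. The \emph{biorthogonal closure} $\cl_Q(W)$ is the largest subpresheaf contained in the family $W^Q$.

\begin{proposition}\label{prop:biorth}
Let $\Theta$ be sortwise polynomial. Then $\ciu$ exists, and for every step-indexing, $J_\alpha=\cl_{O^{\alpha+1}}$ is a test closure that respects it.
\end{proposition}

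\begin{proof}
Finite products of sets commute with directed colimits, so $\ciu$ exists by Lemma~\ref{lem:basic}(3). Put $Q=O^{\alpha+1}$. Images and composites of relations are formed sortwise, and they are subpresheaves. So it suffices to prove the required inclusions for the families $W^Q$.

Clearly $W^Q$ is monotone in $W$ and contains $W$. The pair of empty contexts is a $Q$-test for $Q$, so $Q^Q\subseteq Q$. Suppose that $W^Q(t,u)$ and $u\ciu s$, and let $(E,E')$ be a $Q$-test for $W$. Then $Q(E[t],E'[u])$. Also $E'[u]\ciu E'[s]$, because frames preserve every use relation. Since $Q\cdot O\le Q$, we get $Q(E[t],E'[s])$. Hence $W^Q\cdot{\ciu}\subseteq W^Q$.

It remains to show $[W^Q,R]\subseteq[W,R]^Q$. Fix a $Q$-test $(E,E')$ for $[W,R]$, an operation $\mathsf f$ with $n$ active arguments, and $R$-related passive arguments $\vec p,\vec q$. We claim for $k=0,\dots,n$ that
\[ Q\big(E[\mathsf f(\vec t;\vec p\,)],\,E'[\mathsf f(\vec s;\vec q\,)]\big) \]
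holds whenever $W^Q(t_i,s_i)$ for $i\le k$ and $W(t_i,s_i)$ for $i>k$. For $k=0$ this is the choice of $(E,E')$. For the step to $k+1$, replace $t_{k+1}$ and $s_{k+1}$ by holes. By the claim for $k$, the two resulting evaluation contexts form a $Q$-test for $W$. They therefore map $(t_{k+1},s_{k+1})\in W^Q$ into $Q$. The case $k=n$ is the desired inclusion.
\end{proof}

Combining Lemma~\ref{lem:canonical}, Theorem~\ref{thm:full} and the last two propositions gives a statement with no hypothesis on the rules.

\begin{corollary}[Full Abstraction for All Laws]\label{cor:all}
Let $\varrho$ be any higher-order GSOS law, with a separation such that $A=1$, for example the trivial one. Take the canonical lifting and $\wt\gamma=\gamma$. Let $O$ be a least fixed point observation, reached at stage $\kappa$, such that $\ciu$ exists. Then
\[ \LL^\kappa={\ciu}={\ctx} \]
for the saturation. If $\Theta$ is sortwise polynomial, then $\ciu$ always exists, and the same equalities hold for the biorthogonal closure.
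\end{corollary}

This covers rules with negative premises and probabilistic rules. It also yields the existence of $\ctx$ for signatures with infinitely many passive arguments, which are outside the existence theorem of~\cite{GMTU24}.

\begin{example}\label{ex:instance}
We prove Theorem~\ref{thm:concrete}. Take $A=1$, and let the active positions be the left argument of application and the argument of $\now$. If the active argument has behaviour $N$, then $\sigma$ returns
\[ \{y\,e\mid y\in N\cap Y\}\cup\{f(e)\mid f\in N\cap Y^X\}\quad\text{and}\quad\{\Omega\mid y\in N\cap Y\}\cup\{\Ic\mid f\in N\cap Y^X\}, \]
respectively. Matching elements of $N$ give matching results, and the other operations return fixed term schemes in their arguments. So $\sigma$ lifts for the lifting of Section~\ref{sec:cl}. The relations $O^n$, continued by $O^\alpha=O$ for $\alpha\ge\omega$, form a step-indexing, by inspection of the two clauses for $\Phi$. Condition (c) defines a use relation that contains all others, so it defines $\ciu$. Now apply Proposition~\ref{prop:biorth} and Theorem~\ref{thm:full}(3).
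\end{example}

Some hypothesis on $O$ is unavoidable, even for deterministic first-order languages and observations that depend only on behaviour.

\begin{example}\label{ex:buechi}
Let $B(X,Y)=\{0,1\}\times Y$, so that terms emit bit streams. Take $A=1$, the canonical lifting and $\wt\gamma=\gamma$. The language has constants $\mathsf{zeros}$ and $\mathsf{ones}$ for the constant streams, and for $i\in\{0,1\}$ the rules
\[ i.x\xrightarrow{i}x,\qquad \mathsf f(x)\xrightarrow{0}\mathsf g(x,x),\qquad \mathsf g(x,y)\xrightarrow{i}\mathsf f(y)\ \text{ if }x\xrightarrow{i}x'. \]
Let $O(t,s)$ mean that if $t$ emits infinitely many ones, then so does $s$. Put $z=1.\mathsf{zeros}$.

Declare only the first argument of $\mathsf g$ active. Whether $\mathsf g(t,y)$ emits infinitely many ones does not depend on $t$, so ${\ciu}=O$. But $O(z,\mathsf{zeros})$ holds and $O(\mathsf f(z),\mathsf f(\mathsf{zeros}))$ fails. So the context lemma fails.

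Making more arguments active does not restore full abstraction. Let $P(t,s)$ mean that $O(t,s)$ holds and the first bit of $t$ is at most that of $s$. This is an adequate congruence, so $z\ciu 1.z\ciu z$. If $\LL^\alpha(\mathsf{ones},z)$, then $W^\alpha(\mathsf{ones},1.z)$ by~\eqref{eq:absorb} and the definition of $\Phi$. Hence $\LL^{\alpha+1}(\mathsf{ones},z)$, for any test closure. By induction $\LL(\mathsf{ones},z)$, so $\LL$ is not adequate.
\end{example}

\subsection{Logical Relations and Applicative Similarity}

We return to the relation without closure. For a coalgebra $\delta$ on $\Lambda$, put $\Phi_\delta(R,S)=(\gamma\times\delta)^*\ol B(R,S)$. \emph{Applicative similarity} $\precsim$ is the greatest $S$ with $S\le\Phi_\delta(\Delta,S)$. Following~\cite{UTGMS23}, in a slightly more liberal form, we call $\delta$ a \emph{weakening} if ${\precsim}\le(\delta\times\delta)^*\ol B(\Delta,{\precsim})$. For the weak model of Section~\ref{sec:cl}, this says that similar terms match sequences of steps, which holds by induction on their length. The lifting used there is composable.

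\begin{theorem}\label{thm:sim}
Let $\ol B$ be composable and let $\delta$ be a weakening.
\begin{enumerate}
\item In the setting of Theorem~\ref{thm:old} with $c=\gamma$ and $\wt c=\delta$, we have $\square^\nu\top={\precsim}$.
\item Under Assumptions~\ref{asm}, suppose that $\gamma\preceq\delta$ and that $\precsim$ is substitutive. Then $\precsim$ is a congruence iff $[{\precsim},\Delta]\le{\precsim}$. Here $\delta$ need not be a lax bialgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
By the weakening property, \eqref{eq:preimage} and composability,
\begin{equation}\label{eq:sim}
\Phi_\delta(R,S)\cdot{\precsim}\le\Phi_\delta(R,S\cdot{\precsim}).
\end{equation}

(1) The relation $M=\square^\nu\top$ is reflexive, so $M\le\Phi_\delta(M,M)\le\Phi_\delta(\Delta,M)$. Thus $M\le{\precsim}$. Conversely, transfinite induction with~\eqref{eq:sim} gives $\square^\alpha\top\cdot{\precsim}\le\square^\alpha\top$. Hence ${\precsim}\le M\cdot{\precsim}\le M$.

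(2) A congruence is reflexive, so the condition is necessary. For sufficiency, take $\wt\gamma=\gamma$. Then $\Phi\le\Phi_\delta$ by up-closure. Lemma~\ref{lem:step} for $R=\Delta$ gives $\Delta\le\Phi(\Delta,\Delta)$, so $\precsim$ is reflexive. It is transitive by~\eqref{eq:sim}. Let $O={\precsim}$, and let $O^\alpha$ be its approximants from $\top$, with $O^{\alpha+1}=\Phi_\delta(\Delta,O^\alpha)$. Induction with~\eqref{eq:sim} gives $O^\alpha\cdot O\le O^\alpha$, so these form a step-indexing. By hypothesis $O$ is a use relation, and hence the greatest one. It is a congruence by Corollary~\ref{cor:ciu}.
\end{proof}

\begin{remark}
By (1), the two proof methods treated side by side in~\cite{GTU25} prove the same inequalities when these hypotheses hold. In particular, the relation of~\cite{GMTU24} is then fully abstract exactly when similarity is. Part (1) also reproves congruence of similarity~\cite{UTGMS23} without Howe's closure. For the strong case $\delta=\gamma$, an unpublished draft of such an identification is contained in the arXiv source file of~\cite{GMTU24}. Part (2) reduces congruence of similarity in $\xCL$ to the fact that $t\precsim s$ implies $t\,e\precsim s\,e$.
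\end{remark}

\section{Binding and Nondeterminism}\label{sec:fpc}

We apply the theory to nondeterministic $\FPC$, the call-by-name $\lambda$-calculus with sums, products, recursive types and choice. We use the law $\varrho$ given in~\cite[\S5 and App.~C]{GMTU24}. It lives in the category of presheaves indexed by types $\tau$ and variable contexts $\Gamma$, and its behaviour functor is
\[ B(X,Y)=\subst XY\times\Pow(Y+D(X,Y)). \]
The power set is taken pointwise, and $D$ describes values. An element of $\subst XY_\tau(\Gamma)$ is a natural map from $\Gamma$-indexed tuples in $X$ to $Y_\tau$. The operational model sends $t$ to the map $\vec u\mapsto t[\vec u]$, paired with the set of transitions of $t$.

The first component of $\varrho$ reads only the first components of the behaviours of the arguments. The second component reads sets of transitions only at the holes of the frames
\[ [\cdot]\,e,\qquad\mathsf{fst}([\cdot]),\qquad\mathsf{snd}([\cdot]),\qquad\mathsf{unfold}([\cdot]),\qquad\mathsf{case}([\cdot],s,r). \]
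We declare these positions active, and take $A(X,Y)=\subst XY$ with $\pi$ the first projection. The map $\langle\id,\emptyset\rangle\colon A\to B$ is a natural section of $\pi$. Inserting it in the passive positions of $\varrho$ gives $\sigma$, and inserting it in all positions of $\pi\circ\varrho$ gives $\lambda$. This is a separation, and $\Theta$ is sortwise polynomial.

We take canonical liftings and $\wt\gamma=\gamma$. By~\eqref{eq:canonical}, $\ol A(R,S)$ relates two maps iff they send $R$-related tuples to $S$-related results. So $\ol A$ is composable, and Assumptions~\ref{asm} hold by Lemma~\ref{lem:canonical}. A relation is substitutive iff it is preserved by applying the same substitution on both sides.

Let $T$ be the constant presheaf $\{0,1\}$, and let $\theta(f,N)=1$ iff $N$ contains $1$ or an element of $D(\Lambda,T)$. This modality defines may-termination, with $\kappa=\omega$. Let $\LL$ be constructed from the biorthogonal closure.

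\begin{corollary}\label{cor:fpc}
For terms $t,s$ of $\FPC$ of the same type and context, the following are equivalent: \textup{(a)}~$\LL^\omega(t,s)$; \textup{(b)}~$t\ctx s$; \textup{(c)}~$E[t[\vec u]]{\Downarrow}$ implies $E[s[\vec u]]{\Downarrow}$ for all substitutions $\vec u$ and evaluation contexts $E$.
\end{corollary}

\begin{proof}
The relation defined by (c) is reflexive, adequate and closed under substitutions, including renamings. It is closed under frames, because frames bind no variables. Every use relation is contained in it, so it is $\ciu$. The contextual preorder exists and is transitive, by Lemma~\ref{lem:basic} for the trivial separation. By Corollary~\ref{cor:ciu}, ${\ciu}\le{\ctx}$.

By Theorem~\ref{thm:full}(3), it remains to show that $\ctx$ is substitutive. Let $t\ctx s$ in the context $\vec x$, and let $\vec u$ be a substitution for $\vec x$. Since $\ctx$ is a congruence and closed under weakening, $(\lambda\vec x.t)\,\vec u\ctx(\lambda\vec x.s)\,\vec u$. Under any substitution and in any evaluation context, $(\lambda\vec x.t)\,\vec u$ reduces deterministically to $t[\vec u]$, and likewise for $s$. So by (c),
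\[ t[\vec u]\ \ciu\ (\lambda\vec x.t)\,\vec u\ \ctx\ (\lambda\vec x.s)\,\vec u\ \ciu\ s[\vec u], \]
and hence $t[\vec u]\ctx s[\vec u]$.
\end{proof}

The same proof applies to must-termination, where $\kappa=\omega$ by finite branching, and to observations at ground types. Only the modality changes. Results of this kind are known for particular calculi~\cite{Lassen98,BBS13}. Here they follow from the shape of the rules.

For this language,~\cite{GMTU24} proves $\square^\nu\top\le{\ctx}$. That inclusion is strict. Let $\mathsf{tt}$ and $\mathsf{ff}$ be a left and a right injection of a closed term of unit type, and consider
\[ t=\lambda x.(\mathsf{tt}\oplus\mathsf{ff}),\qquad s=(\lambda x.\mathsf{tt})\oplus(\lambda x.\mathsf{ff}). \]
Both may terminate. A nonempty evaluation context for them has the form $E[[\cdot]\,e]$, and in it each of them may terminate iff $E[\mathsf{tt}]$ or $E[\mathsf{ff}]$ may. So $t\ctx s$ by Corollary~\ref{cor:fpc}. If $\square^\nu\top$ related $t$ to $s$, it would relate $\mathsf{tt}\oplus\mathsf{ff}$ to $\mathsf{tt}$ or to $\mathsf{ff}$. It would then relate a left and a right injection, which is impossible.

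\section{Conclusion and Future Work}

Closing each stage of the generic logical relation under tests makes it fully abstract for every higher-order GSOS law and every least fixed point observation. Lax bialgebras play no role in this result. Their role is to allow a sound relation that ignores reduction steps without consulting any tests, and that relation is applicative similarity.

Several questions remain. Inductivity of $O$ is sufficient for full abstraction and cannot simply be dropped, but we have no exact characterization of the admissible observations. It would also be useful to have a condition on laws with binders that makes $\ctx$ substitutive. Finally, we have not worked out nontrivial separations for the call-by-push-value and stateful languages of~\cite{GTU25,GMSTU25}, nor a quantitative version for the behavioural distances of~\cite{Urbat25}.

\appendix
\section{Details for Section 4}

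\subsection*{Proof of Lemma~\ref{lem:canonical}}

Every relation is up-closed for equality, and the terminal object carries only the full relation among those in the image of the canonical lifting. So only (2) needs proof. It suffices to treat $\sigma$, since the statement for $\lambda$ is the special case of the trivial separation of $\lambda$.

Let $R$ be a pointed relation on $X$, and let $S$ be a relation on $Y$. Write $u_\pl,u_\pr,v$ for the projections of $G^B_{R,S}$, and $u'_\pl,u'_\pr,v'$ for those of $G^A_{R,S}$. On $Z=\Theta(R\times G^B_{R,S},\,R\times G^A_{R,S})$ define
\[ z_i=\sigma_{X,Y}\circ\Theta(i_R\times u_i,\,i_R\times u'_i)\quad(i\in\{\pl,\pr\}),\qquad w=\sigma_{R,S}\circ\Theta(\id\times v,\,\id\times v'). \]
The projections $i_R$ are morphisms of $V/\C$. Using dinaturality, then~\eqref{eq:canonical}, then naturality, we get
\begin{align*}
B(i_R,\id)\circ z_i
&=B(\id,\Sigma^\star(i_R+\id))\circ\sigma_{R,Y}\circ\Theta\big(\id\times(B(i_R,\id)\circ u_i),\ \id\times(A(i_R,\id)\circ u'_i)\big)\\
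&=B(\id,\Sigma^\star(i_R+\id))\circ\sigma_{R,Y}\circ\Theta\big(\id\times(B(\id,i_S)\circ v),\ \id\times(A(\id,i_S)\circ v')\big)\\
&=B(\id,\Sigma^\star(i_R+i_S))\circ w.
\end{align*}
Let $S'=\ol{\Sigma^\star}(R+S)$, and let $q\colon\Sigma^\star(R+S)\to S'$ be the map onto the image, so that $i_{S'}\circ q=\Sigma^\star(i_R+i_S)$. The computation shows that $z_\pl$, $z_\pr$ and $B(\id,q)\circ w$ define a morphism $Z\to G^B_{R,S'}$. Hence $\langle z_\pl,z_\pr\rangle$ factors through $\ol B(R,S')$.

Strong epimorphisms are stable under pullbacks and preserved by $\Theta$. So the canonical morphism $Z\to\ol\Theta(R\times\ol B(R,S),\,R\times\ol A(R,S))$ is a strong epimorphism. Composing it with the inclusion of this relation and with $\sigma\times\sigma$ gives $\langle z_\pl,z_\pr\rangle$. By diagonal fill-in, $\sigma$ maps the relation into $\ol B(R,S')$. \qed

\subsection*{Proof of Lemma~\ref{lem:basic}}

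(1) The pullbacks $R\mathbin{;}R'$ and $S\mathbin{;}S'$ each have a left, a middle and a right projection to $\Lambda$. Applying $\Theta$ and composing with $\iota$ gives three morphisms
\[ x,y,z\colon\Theta(R\mathbin{;}R',\,S\mathbin{;}S')\to\Lambda. \]
The pair $\langle x,y\rangle$ factors through $[R,S]$, and $\langle y,z\rangle$ factors through $[R',S']$. So $\langle x,z\rangle$ factors through $[R,S]\cdot[R',S']$. Since $\Theta$ preserves the strong epimorphisms onto $R\cdot R'$ and $S\cdot S'$, the image of $\langle x,z\rangle$ is $[R\cdot R',S\cdot S']$. The second inequality follows from~\eqref{eq:preimage} and composability of $\ol A$.

(2) The diagonal is an adequate congruence. By Lemma~\ref{lem:step}, $\Delta\wedge\Psi(\Delta,\Delta)$ is a congruence and hence reflexive. So $\Delta$ is substitutive, and it is a use relation. If $P$ and $P'$ are use relations, then so is $P\cdot P'$, by (1) and transitivity of $O$. In particular ${\ciu}\cdot{\ciu}\le{\ciu}$.

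(3) We have $P,P'\le P\cdot P'$, so by the proof of (2) the use relations form a directed set. Their join $P_\infty$ is reflexive and adequate. It is substitutive, because $P\le\Psi(\Delta,P)\le\Psi(\Delta,P_\infty)$ for every use relation $P$. By hypothesis, $\Theta(P_\infty,\Lambda)$ is the colimit of the objects $\Theta(P,\Lambda)$. The morphisms $\Theta(P,\Lambda)\to P\to P_\infty$ that witness $[P,\Delta]\le P$ form a cocone, since $P_\infty\to\Lambda\times\Lambda$ is monic. The mediating morphism witnesses $[P_\infty,\Delta]\le P_\infty$. So $P_\infty$ is the greatest use relation. \qed

\end{document}
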